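\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\II}{\mathbb{I}}
\newcommand{\Fun}{\mathcal{C}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cbox}[1]{\lceil #1\rceil}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\El}{\mathtt{El}\,}
\newcommand{\ADS}{\mathrm{ADS}}

\title{A Contextual View of the Converse Lawvere Problem:\\
from Finite Contexts to Infinite Contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

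\begin{document}
\maketitle

\begin{abstract}
We construct topological spaces whose points name all of their own continuous
maps into a disc. The existence of such spaces is the converse Lawvere problem,
which asks whether Brouwer's fixed point theorem is an instance of Lawvere's.
Let $Y$ be a compact Hausdorff space all of whose finite powers have the fixed
point property. We prove in ZFC that there are a Tychonoff space $X$ and a
continuous map $e\colon X\times X\to Y$ such that every continuous map $X\to Y$
has the form $e(x,-)$. This solves the problem in the usual cartesian closed
extensions of the category of spaces. The construction resembles the
semantics of contextual types: a function is approximated by boxed codes, whose
references to other functions are variables in an explicit context. Passing from
finite to infinite contexts, we also obtain a continuous surjection $X\to Y^X$
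with $X$ compactly generated Hausdorff, and one with $X$ exponentiable among all
spaces. These last two results use a set-theoretic hypothesis, which holds unless
$0^\sharp$ exists.
\end{abstract}

\section{Introduction}

When does a fixed point theorem come from self-application? Lawvere
\cite{Lawvere} isolated the pattern that is shared by Cantor's theorem and the
fixed point combinator. Suppose that a map $e\colon X\times X\to Y$ \emph{names}
every map $f\colon X\to Y$, in the sense that $f=e(x,-)$ for some point $x$.
Given $\varphi\colon Y\to Y$, let $x$ name $z\mapsto\varphi(e(z,z))$. Then
\[
  e(x,x)=\varphi(e(x,x)),
\]
so $\varphi$ has a fixed point. The argument works in any category with finite
products, and in particular for topological spaces and continuous maps.

By Brouwer's theorem, its conclusion holds when $Y$ is a closed disc. Yuan
\cite{Yuan} asked whether its hypothesis does too: is there a space $X$ for which
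the exponential $Y^X$ exists and is a continuous image of $X$? Garrabrant
\cite{Garrabrant} posed the question for $Y=[0,1]$, allowing any convenient
category of spaces. He reads $X$ as a space of agents and $e(x,z)$ as the
probability that $x$ cooperates with $z$, so that every continuous policy is to
be realised by an agent. The question is known as the \emph{converse Lawvere
problem}. The general idea of reversing Lawvere's theorem goes back at least to
Soto-Andrade and Varela \cite{SotoVarela}.

The problem is a circular one. Each point that we add to $X$ in order to name a
function may create new functions, which need names in turn. Scott \cite{Scott}
breaks a similar circle for continuous lattices, but these spaces carry no
nonconstant continuous real functions. At the other extreme, Hofmann and Mislove
\cite{HofmannMislove} show that compact Hausdorff models of the lambda calculus
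are degenerate. The closest positive results change the notion of map. Eisenstat
\cite{Eisenstat} solves an analogue of the problem for functions computable from
a reflective oracle \cite{FTC}. Bauer and Hanson \cite{BauerHanson}, building on
Miller \cite{Miller}, construct a realizability topos in which the Hilbert cube
is countable, and there Lawvere's theorem yields Brouwer's. In both cases the
maps to be named are given by programs. To our knowledge, no topological space
was known to solve the problem, even under additional axioms.

In this paper, we approach the problem in a way that has a parallel in the semantics of syntax
with binders. Hu, Pientka and Sch\"opp \cite{HPS}, following Hofmann
\cite{Hofmann}, model contextual types \cite{NPP} in a presheaf category. Maps in
that category must be invariant under substitution. A comonad $\flat$ removes
this constraint from closed objects, and an open object can be put under $\flat$
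once its free variables are recorded in a context. Our construction has a similar division, with
continuity in the place of substitution invariance. A function is approximated by
a code, which is boxed and may therefore be chosen and inspected discontinuously.
The values that the code cannot yet know become variables, and continuity is
required only in the values of these variables. A fixed point theorem then
supplies consistent values. This last step is borrowed from the constructions of
Miller and of reflective oracles.

In the first half of the paper, contexts are finite. This suffices to obtain, in
ZFC, a Tychonoff space $X$ and a continuous $e\colon X\times X\to Y$ that names
every continuous map into a disc $Y$ (Theorem~\ref{thm:finite}). Brouwer's
theorem is thus an instance of Lawvere's in the category of topological spaces.
It also follows that Garrabrant's question has a positive answer in convergence
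spaces and in equilogical spaces. The method is not specific to discs, and it
gives a converse to Lawvere's theorem for compact Hausdorff spaces
(Corollary~\ref{cor:converse}). In Section~\ref{sec:cg}, we use infinite contexts
to answer Yuan's question, and Garrabrant's for compactly generated Hausdorff
spaces, under a hypothesis that holds whenever $0^\sharp$ does not exist. In
Section~\ref{sec:reflexive}, we show that several stronger forms of
self-application are impossible.

Two limits should be stated at the outset. We do not know whether the hypothesis
of Section~\ref{sec:cg} can be removed. Moreover, our constructions use Brouwer's
theorem, so they do not provide a new proof of it.

\section{Universal Maps for Fixed Points}
\label{sec:universal}

We write $C(X,Y)$ for the set of continuous maps and $\II$ for $[0,1]$. Products
carry the ordinary product topology, except that $\times_k$ denotes the product
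of compactly generated Hausdorff spaces.

\begin{definition}
A map $e\colon X\times X\to Y$ is \emph{universal} if it is continuous and for
every $f\in C(X,Y)$ there is an $x\in X$ with $f=e(x,-)$.
\end{definition}

The category of spaces is not cartesian closed, so for a given $Y$ the problem
has three readings.
\begin{itemize}
\item[(P1)] Is there a space $X$ with a universal map $X\times X\to Y$?
\item[(P2)] Is there a compactly generated Hausdorff space $X$ with a continuous
  surjection onto the exponential $Y^X$ of that category?
\item[(P3)] Is there a space $X$ such that $Y^X$ exists in the category of all
  spaces and there is a continuous surjection $X\to Y^X$?
\end{itemize}
The first is exactly the hypothesis of Lawvere's theorem in the category of
spaces. We treat all three for the following class of targets.

\begin{definition}
A \emph{Brouwer space} is a nonempty compact Hausdorff space $Y$ such that, for
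every finite $n$, every continuous map $Y^n\to Y^n$ has a fixed point.
\end{definition}

A finite power of a closed disc is homeomorphic to a closed disc, so discs are
Brouwer spaces. A well-known compactness argument extends the property to all
powers.

\begin{lemma}\label{lem:powers}
If $Y$ is a Brouwer space and $S$ is a set, then every continuous
$\Phi\colon Y^S\to Y^S$ has a fixed point. In particular, $Y^S$ is a Brouwer
space.
\end{lemma}
\begin{proof}
For finite $F\subseteq S$, let $Z_F$ be the closed set of all $u$ such that
$\Phi(u)$ and $u$ agree on $F$. It is nonempty: freeze the coordinates outside
$F$ and take a fixed point of the induced map on $Y^F$. Since
$Z_F\cap Z_{F'}=Z_{F\cup F'}$, compactness gives a point that lies in every $Z_F$.
\end{proof}

We rely on four standard facts.
\begin{itemize}
\item[(F1)] A Tychonoff space $D$ is a dense subspace of its Stone--\v{C}ech
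  compactification $\beta D$. Every continuous map $f$ from $D$ to a compact
  Hausdorff space has a unique continuous extension $\bar f$ to $\beta D$. If
  $A\subseteq D$ is clopen, then its closure $\cl A$ in $\beta D$ is clopen and
  $D\cap\cl A=A$ \cite[\S3.6]{Engelking}.
\item[(F2)] Let $A$ be dense in $Z$, let $Y$ be regular Hausdorff, and let
  $f\colon A\to Y$. If, for every $z\in Z$, the value $f(a)$ has a limit as $a$
  tends to $z$ within $A$, then these limits define a continuous extension of $f$
  to $Z$ \cite[Ch.~I, \S8.5]{Bourbaki}.
\item[(F3)] Compactly generated Hausdorff spaces form a cartesian closed
  category. If $L$ is locally compact Hausdorff and $q\colon L\to X$ is a quotient
  map onto a Hausdorff space, then $X$ is compactly generated and
  $q\times q\colon L\times L\to X\times_k X$ is a quotient map \cite{Steenrod}.
\item[(F4)] Call a space, not necessarily Hausdorff, \emph{locally compact} if
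  every neighbourhood of a point contains a compact neighbourhood of it. For such
  a space $X$ and any $Y$, the compact-open topology on $C(X,Y)$ gives the
  exponential $Y^X$ in the category of all spaces \cite{EscardoHeckmann}.
\end{itemize}
Until the end of Section~\ref{sec:cg}, we fix a Brouwer space $Y$ and a point
$y_0\in Y$.

\section{Boxes and Contexts}
\label{sec:boxes}

Before building a universal map, it helps to see which part of the construction
cannot be continuous. For $t\in[-1,1]$, define $\varphi_t\colon\II\to\II$ by
$\varphi_t(y)=\min(1,\max(0,y+t))$.

\begin{lemma}\label{lem:nosection}
Let $e\colon X\times X\to\II$ be a function whose diagonal $d(x)=e(x,x)$ is
continuous. There is no continuous path $(x_t)_{t\in[-1,1]}$ in $X$ with
$e(x_t,-)=\varphi_t\circ d$ for all $t$.
\end{lemma}
\begin{proof}
The value $d(x_t)$ would be a fixed point of $\varphi_t$. It would therefore be
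$0$ for $t<0$ and $1$ for $t>0$, contradicting continuity at $t=0$.
\end{proof}

So the passage from a function to its name must be discontinuous. There is a
parallel obstacle in higher-order abstract syntax, where case analysis on a term
does not commute with substitution. In \cite{HPS}, such operations are defined on
$\flat T$, the constant presheaf of closed elements of $T$. An open term is stored
as an element of $\flat(\El\Psi\to\El A)$, where the context $\Psi$ lists its
variables. Variables are interpreted by projections, and a stored term is used by
supplying values for $\Psi$.

The closed elements of a space $Z$ are its points, and the counterpart of
$\flat Z$ is the set of these points with the discrete topology. This is also the
reading of $\flat$ in Shulman's treatment of Brouwer's theorem \cite{Shulman}. A
\emph{context} will be a set $\Psi$ of variables that range over $Y$, and an
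\emph{environment} for it is a point of the compact space $Y^\Psi$. We take
this terminology from the type theory; none of its theorems is needed.

Both of our constructions begin with a topological sum
\[
  D=\coprod_{j<\omega}D_j,
  \qquad
  D_j=\coprod_{c\in\Code_j}\{c\}\times Y^{\Psi_c}.
\]
A point $m=(c,u)$ of $D_j$ consists of a code $c$ and an environment $u$ for the
context $\Psi_c$ of that code. We call $j=\lev m$ its \emph{level}, and we call
the summands $\{c\}\times Y^{\Psi_c}$ \emph{cells}. The codes are boxed, in the
sense that a map out of $D$ is continuous as soon as it is continuous on each
cell. The space $D$ is locally compact Hausdorff, and every union of cells is
clopen.

The sets $\Code_j$ are defined by recursion on $j$. Put $D_{<j}=\coprod_{l<j}D_l$.
Each code of level $j$ contains a \emph{body} $\psi\in C(D_{<j},Y)$, which
describes its behaviour on lower levels. Its behaviour on the remaining levels
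will involve variables. We write $\Fun=C(D,Y)$ for the set of functions to be
named, and $g\res j$ for the restriction of $g$ to $D_{<j}$.

The names of the functions in $\Fun$ will be new points, added to $D$ in such a
way that every $g\in\Fun$ has exactly one continuous extension. Adding names then
creates no new functions. What remains is to make application continuous.

\section{From Finite Contexts to Universal Maps}
\label{sec:finite}

We first answer (P1). Here each code refers to only finitely many functions.

\subsection{Codes and Application}

A code of level $j$ is a pair $(\Psi\vdash\psi)$, where the context $\Psi$ is a
finite subset of $C(D_{<j},Y)$ and $\psi\in C(D_{<j},Y)$ is the body. The variable
$h\res j$ stands for the result of applying the code to the function $h$. For
$h\in\Fun$, we define the lookup map $\var_h\colon D\to Y$ at a point of level $j$
by
\[
  \var_h(\Psi\vdash\psi,u)=
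  \begin{cases}
    u(h\res j) & \text{if } h\res j\in\Psi,\\
    y_0 & \text{otherwise.}
  \end{cases}
\]
On each cell it is a projection or a constant, so it is continuous.

Let $m=(\Psi\vdash\psi,u)$ have level $j$ and let $m'=(\Psi'\vdash\psi',u')$ have
level $l$. Application is given by
\[
  \ev(m,m')=
  \begin{cases}
    \psi(m') & \text{if } l<j,\\
    u(\psi'\res j) & \text{if } l\ge j \text{ and } \psi'\res j\in\Psi,\\
    y_0 & \text{otherwise.}
  \end{cases}
\]
The case distinction inspects only the codes. Hence $\ev$ is continuous on every
product of two cells, and so on $D\times D$.

For $g\in\Fun$, let $A_g$ be the set of all $m\in D$ whose body is $g\res\lev m$.
It is a union of cells. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:cases}
Let $g,h\in\Fun$ and $m,m'\in D$.
\begin{enumerate}
\item If $m\in A_g$ and $\lev m'<\lev m$, then $\ev(m,m')=g(m')$.
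\item If $m'\in A_h$ and $\lev m'\ge\lev m$, then $\ev(m,m')=\var_h(m)$.
\end{enumerate}
\end{lemma}

\subsection{Consistent Environments}

The two cases of Lemma~\ref{lem:cases} give two candidates for the value of $g$ at
$h$. We now choose environments that make them agree. Let $J$ be the set of pairs
$(F,j)$ such that $F\subseteq\Fun$ is finite and $g\mapsto g\res j$ is injective on
$F$, ordered componentwise. Distinct functions have distinct restrictions to
$D_{<j}$ for all large $j$. Thus every finite $F$ occurs with all large $j$, and
$J$ is directed.

\begin{lemma}\label{lem:consistent}
For each $i=(F,j)\in J$ there are points $m^i_g\in A_g\cap D_j$, for $g\in F$, such
that
\[
  \var_h(m^i_g)=g(m^i_h)\qquad\text{for all } g,h\in F.
\]
\end{lemma}
\begin{proof}
Put $\Psi=\{h\res j\mid h\in F\}$. For $M\in Y^{F\times F}$ and $g\in F$, let
$m_g(M)$ be the point with code $(\Psi\vdash g\res j)$ and environment
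$h\res j\mapsto M(g,h)$. The environment is well defined because restriction is
injective on $F$, and $m_g(M)$ depends continuously on $M$. Therefore
\[
  M\longmapsto\bigl(g(m_h(M))\bigr)_{(g,h)\in F\times F}
\]
is a continuous self-map of a finite power of $Y$. Choose a fixed point $M$ and put
$m^i_g=m_g(M)$. Then $\var_h(m^i_g)=M(g,h)=g(m^i_h)$.
\end{proof}

\subsection{Boxed Functions as Points}

The fixed points for different $i$ need not be related, so we combine them with an
ultrafilter. As $J$ is directed, there is an ultrafilter $\mathcal U$ on $J$ that
contains every set $\{i\mid i\ge i_0\}$. For each $g\in\Fun$, the point $m^i_g$ is
defined for all $i$ in some member of $\mathcal U$. We set
\[
  \cbox g=\lim_{i\to\mathcal U}m^i_g\in\beta D,
  \qquad
  X=D\cup\{\cbox g\mid g\in\Fun\}\subseteq\beta D,
\]
and give $X$ the subspace topology.

\begin{lemma}\label{lem:box}
For all $g,h\in\Fun$ and $n<\omega$:
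\begin{enumerate}
\item $\cl(A_g\setminus D_{<n})$ is an open neighbourhood of $\cbox g$ in $\beta D$;
\item $\overline{\var_h}(\cbox g)=\bar g(\cbox h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all large $i$, the point $m^i_g$ lies in the clopen set $A_g\setminus D_{<n}$.
So $\cbox g$ lies in its closure, which is open by (F1). For the second claim, take
the limit along $\mathcal U$ of the equation in Lemma~\ref{lem:consistent}.
\end{proof}

\subsection{Extending Application}

\begin{lemma}\label{lem:extend}
The map $\ev$ has a continuous extension $e\colon X\times X\to Y$, and
$e(\cbox g,m')=g(m')$ for all $g\in\Fun$ and $m'\in D$.
\end{lemma}
\begin{proof}
The set $D\times D$ is dense in $X\times X$, so by (F2) it suffices to find the
limit of $\ev$ at every pair $(a,b)\in X\times X$. In each case we state the limit
$y$. Given an open set $O\ni y$, we then give sets $U,V\subseteq D$ that are the
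traces on $D$ of neighbourhoods of $a$ and $b$ and satisfy
$\ev(U\times V)\subseteq O$.

If $a,b\in D$, the limit is $\ev(a,b)$, by continuity of $\ev$.

If $a=\cbox g$ and $b\in D_l$, the limit is $g(b)$. Take $U=A_g\setminus D_{<l+1}$
and $V=D_l\cap g^{-1}(O)$, and apply Lemma~\ref{lem:box}(1) and
Lemma~\ref{lem:cases}(1).

If $a\in D_j$ and $b=\cbox h$, the limit is $\var_h(a)$. Take
$U=D_j\cap\var_h^{-1}(O)$ and $V=A_h\setminus D_{<j}$, and apply
Lemma~\ref{lem:box}(1) and Lemma~\ref{lem:cases}(2).

If $a=\cbox g$ and $b=\cbox h$, the limit is the common value
$\overline{\var_h}(\cbox g)=\bar g(\cbox h)$. Take
\[
  U=A_g\cap\var_h^{-1}(O),\qquad V=A_h\cap g^{-1}(O).
\]
These are the traces of $\cl A_g\cap\overline{\var_h}^{\,-1}(O)$ and
$\cl A_h\cap\bar g^{-1}(O)$, which are open neighbourhoods of $\cbox g$ and $\cbox h$
by Lemma~\ref{lem:box}. For $m\in U$ and $m'\in V$, Lemma~\ref{lem:cases} shows that
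$\ev(m,m')$ is either $g(m')$ or $\var_h(m)$. Both lie in $O$.
\end{proof}

This is all that we need to answer (P1).

\begin{theorem}[Universality]\label{thm:finite}
For every Brouwer space $Y$, and in particular for every closed disc, there are a
Tychonoff space $X$ and a universal map $e\colon X\times X\to Y$.
\end{theorem}
\begin{proof}
Take $X$ and $e$ as above. Let $f\in C(X,Y)$ and let $g\in\Fun$ be its restriction
to $D$. By Lemma~\ref{lem:extend}, the continuous maps $f$ and $e(\cbox g,-)$ agree
on the dense set $D$. Since $Y$ is Hausdorff, they are equal.
\end{proof}

Consider any cartesian closed category into which Tychonoff spaces embed fully,
with finite products preserved. Convergence spaces \cite{BeattieButzmann} and
equilogical spaces \cite{BBS} are examples. In such a category, the transpose of
$e$ is a morphism $X\to Y^X$ that is surjective on points. The theorem also shows
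that universal maps characterise our class of targets.

\begin{corollary}\label{cor:converse}
A nonempty compact Hausdorff space $Y$ is a Brouwer space if and only if there is a
Tychonoff space $X$ that has a universal map $X\times X\to Y^n$ for every finite $n$.
\end{corollary}
\begin{proof}
If such an $X$ exists, then Lawvere's argument applies to every $Y^n$. Conversely,
apply Theorem~\ref{thm:finite} to $Y^\omega$, which is a Brouwer space by
Lemma~\ref{lem:powers}. Each $Y^n$ is a retract of $Y^\omega$, and a universal map
followed by a retraction is universal.
\end{proof}

\section{Compactly Generated Case}
\label{sec:cg}

In Section~\ref{sec:finite}, a name is attached to $D$ by a single ultrafilter, and
there is no reason for the resulting space to be compactly generated. For (P2) and
(P3), we attach names along compact sets instead. Each function will be
approximated by a sequence in $D$, and we add the whole Stone--\v{C}ech remainder of
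that sequence. A single sequence must now account for uncountably many functions, so
contexts become infinite.

We well-order the functions and make the later of any two responsible for their
interaction in both directions. This division of labour is familiar from
constructions under the continuum hypothesis, and the naming of functions below is a
form of almost disjoint coding \cite{JensenSolovay}. In this section, ``almost all
$j$'' means all but finitely many $j<\omega$.

\subsection{Naming Systems}

Let $\mu$ be an uncountable strong limit cardinal of cofinality $\omega$, and put
$\kappa=2^\mu$. We will have to refer to $\kappa$ functions using fewer than $\mu$
variables on each level.

\begin{definition}
A \emph{naming system} for $\mu$ consists of
\begin{itemize}
\item pairwise disjoint linearly ordered sets $V_j$ of cardinality less than $\mu$,
  for $j<\omega$,
\item maps $x_j\colon\kappa\to V_j$, and
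\item for each $\gamma<\kappa$, a map
  $\delta_\gamma\colon\bigcup_jV_j\to\{\alpha\mid\alpha\le\gamma\}$,
\end{itemize}
subject to two conditions:
\begin{itemize}
\item[(N1)] if $\alpha<\gamma$, then $x_j(\alpha)<x_j(\gamma)$ for almost all $j$;
\item[(N2)] if $\alpha\le\gamma$, then $\delta_\gamma(x_j(\alpha))=\alpha$ for almost
  all $j$.
\end{itemize}
\end{definition}

Here $x_j(\alpha)$ is the variable that stands for the $\alpha$-th function on level
$j$, and $\delta_\gamma$ is the meaning that the $\gamma$-th function gives to
variables.

Naming systems come from Shelah's principle $\ADS_\mu$. It asserts that there are
unbounded sets $S_\alpha\subseteq\mu$, for $\alpha<\mu^+$, such that for every
$\gamma<\mu^+$ there is a map $b\colon\gamma\to\mu$ for which the sets
$S_\alpha\setminus b(\alpha)$, $\alpha<\gamma$, are pairwise disjoint. Jensen's
principle $\square_\mu$ implies $\ADS_\mu$; see \cite{CFM}. If $0^\sharp$ does not
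exist, then the covering lemma and the fine structure of the constructible universe
give both $2^\mu=\mu^+$ and $\square_\mu$ at every singular strong limit cardinal
$\mu$ \cite{DevlinJensen,Jensen}.

\begin{lemma}\label{lem:naming}
If $2^\mu=\mu^+$ and $\ADS_\mu$ holds, then $\mu$ has a naming system.
\end{lemma}
\begin{proof}
Choose an increasing sequence of infinite regular cardinals $\lambda_j$ with supremum
$\mu$. By shrinking, we may assume that each $S_\alpha$ is unbounded of order type
$\omega$. Let $n_j(\alpha)$ be the largest element of the finite set
$S_\alpha\cap\lambda_j$, or $0$ if that set is empty.

Define $s_j(\gamma)<\lambda_j$ by recursion on $\gamma<\mu^+$. Since $|\gamma|\le\mu$,
we can write $\gamma$ as an increasing union of sets $E_j$ with $|E_j|<\lambda_j$. Put
$s_j(\gamma)=\sup\{s_j(\alpha)+1\mid\alpha\in E_j\}$, which is below $\lambda_j$ by
regularity. Let $V_j=\{j\}\times\lambda_j\times\lambda_j$, ordered lexicographically,
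and let $x_j(\alpha)=(j,s_j(\alpha),n_j(\alpha))$. Then (N1) holds.

Given $\gamma$, choose $b$ so that the sets $S_\alpha\setminus b(\alpha)$ for
$\alpha\le\gamma$ are pairwise disjoint. Let $\delta_\gamma(j,s,n)$ be the
$\alpha\le\gamma$ with $n\in S_\alpha\setminus b(\alpha)$ if there is one, and $0$
otherwise. For each $\alpha\le\gamma$ we have
$n_j(\alpha)\in S_\alpha\setminus b(\alpha)$ for almost all $j$, which gives (N2).
\end{proof}

For the rest of the construction, we assume $|Y|<\mu$ and fix a naming system for
$\mu$.

\subsection{Codes and Application}

We define a new space $D$ of the form described in Section~\ref{sec:boxes}. Every code
of level $j$ has the context $\Psi_j=V_0\cup\dots\cup V_j$. It is a triple
$c=(\psi,z,r)$ that consists of
\[
  \text{a body } \psi\in C(D_{<j},Y),\quad
  \text{a tag } z=(z_0,\dots,z_j)\in V_0\times\dots\times V_j,\quad
  \text{a table } r\colon V_j\times\omega\to Y.
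\]
Such a code determines a function $\run(c)\colon D\to Y$. At a point
$m'=((\psi',z',r'),u')$ of level $l$, its value is
\[
  \run(c)(m')=
  \begin{cases}
    \psi(m') & \text{if } l<j,\\
    r(z'_j,l) & \text{if } l\ge j \text{ and } z'_j<z_j,\\
    u'(z_j) & \text{if } l\ge j \text{ and } z'_j\ge z_j.
  \end{cases}
\]
The last clause is meaningful because $z_j\in V_j\subseteq\Psi_l$. Thus, where its body
does not apply, a code looks up an earlier argument in its table, and otherwise looks
up its own variable in the environment of the argument. On each cell, $\run(c)$ is a
restriction of $\psi$, a constant or a projection. Hence $\run(c)\in\Fun$.

The cardinals below $\mu$ are closed under exponentiation, so $|D_j|<\mu$ by induction
on $j$. It follows that $|D|\le\mu$ and $|\Fun|\le\mu^\mu=\kappa$. We enumerate $\Fun$
as $(g_\gamma)_{\gamma<\kappa}$, allowing repetitions.

\subsection{Consistent Environments}

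By recursion on $\gamma<\kappa$, we define points
$m^j_\gamma=(c^j_\gamma,u^j_\gamma)\in D_j$ for all $j<\omega$. The code $c^j_\gamma$
has the body $g_\gamma\res j$, the tag $(x_0(\gamma),\dots,x_j(\gamma))$, and the table
\[
  r^j_\gamma(v,l)=
  \begin{cases}
    g_\gamma\bigl(m^l_{\delta_\gamma(v)}\bigr) & \text{if } \delta_\gamma(v)<\gamma,\\
    y_0 & \text{otherwise.}
  \end{cases}
\]
The table mentions only points that have already been defined. With this code fixed,
\[
  u\longmapsto\bigl(g_{\delta_\gamma(v)}(c^j_\gamma,u)\bigr)_{v\in\Psi_j}
\]
is a continuous self-map of $Y^{\Psi_j}$. Let $u^j_\gamma$ be a fixed point, which
exists by Lemma~\ref{lem:powers}. Then
\begin{equation}\label{eq:env}
  u^j_\gamma(v)=g_{\delta_\gamma(v)}(m^j_\gamma)\qquad\text{for all } v\in\Psi_j.
\end{equation}

These codes eventually compute $g_\gamma$ exactly along each of the sequences that we
have built. The order of the quantifiers in the next lemma is essential.

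\begin{lemma}\label{lem:exact}
Let $\alpha,\gamma<\kappa$. For almost all $j$, the equation
$\run(c^j_\gamma)(m^l_\alpha)=g_\gamma(m^l_\alpha)$ holds for every $l<\omega$.
\end{lemma}
\begin{proof}
For $l<j$, the equation holds by the choice of the body. It remains to treat $l\ge j$.
In that case, the $j$-th entry of the tag of $m^l_\alpha$ is $x_j(\alpha)$,
independently of $l$.

Suppose $\alpha<\gamma$. For almost all $j$ we have $x_j(\alpha)<x_j(\gamma)$ and
$\delta_\gamma(x_j(\alpha))=\alpha$. For such $j$ and all $l\ge j$,
\[
  \run(c^j_\gamma)(m^l_\alpha)=r^j_\gamma(x_j(\alpha),l)=g_\gamma(m^l_\alpha).
\]

Suppose $\alpha\ge\gamma$. For almost all $j$ we have $x_j(\alpha)\ge x_j(\gamma)$ and
$\delta_\alpha(x_j(\gamma))=\gamma$. For such $j$ and all $l\ge j$,
equation~\eqref{eq:env} for $m^l_\alpha$ gives
\[
  \run(c^j_\gamma)(m^l_\alpha)=u^l_\alpha(x_j(\gamma))=g_\gamma(m^l_\alpha).\qedhere
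\]
\end{proof}

\subsection{Extending Application}

Let $K_\alpha=\{\alpha\}\times\beta\omega$, and form the locally compact Hausdorff
space
\[
  L=D\sqcup\coprod_{\alpha<\kappa}K_\alpha.
\]
By a \emph{block} we mean a cell of $D$ or one of the $K_\alpha$. Every $g\in\Fun$ has a
unique continuous extension $\hat g\colon L\to Y$ such that
$\hat g(\alpha,l)=g(m^l_\alpha)$ for all $\alpha<\kappa$ and $l<\omega$. We assign a
function $R(a)\in\Fun$ to each $a\in L$ by
\[
  R(c,u)=\run(c),\qquad R(\gamma,j)=\run(c^j_\gamma),\qquad R(\gamma,p)=g_\gamma,
\]
where $j<\omega$ and $p\in\beta\omega\setminus\omega$. Finally, we put
$E(a,b)=\widehat{R(a)}(b)$.

\begin{lemma}\label{lem:E}
The map $E\colon L\times L\to Y$ has the following properties.
\begin{enumerate}
\item It is continuous.
\item Its value does not change if $(\alpha,l)$ is replaced by $m^l_\alpha$ in either
  argument.
\item If $f\in C(L,Y)$ satisfies $f(\alpha,l)=f(m^l_\alpha)$ for all $\alpha<\kappa$ and
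  $l<\omega$, then $f=E(a,-)$ for some $a\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), it suffices to consider a product $B\times B'$ of blocks. Each $E(a,-)$ is
continuous, so it is enough to show that its restriction to $B'$ is a locally constant
function of $a\in B$. If $B$ is a cell, then $R$ is constant on $B$.

Let $B=K_\gamma$. We claim that, for almost all $j$, the extension of $\run(c^j_\gamma)$
agrees with $\widehat{g_\gamma}$ on $B'$. If $B'$ is a cell, this holds once $j$ exceeds
its level. If $B'=K_\alpha$, it follows from Lemma~\ref{lem:exact} and the density of
$\omega$ in $\beta\omega$. So $E(a,-)$ agrees with $\widehat{g_\gamma}$ on $B'$ for all
$a\in K_\gamma$ except finitely many isolated points. This proves (1).

Claim (2) holds by the definitions of $R$ and $\hat g$. For (3), the restriction of $f$
to $D$ is some $g_\gamma$. By uniqueness of the extension,
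$f=\widehat{g_\gamma}=E((\gamma,p),-)$ for any $p\in\beta\omega\setminus\omega$.
\end{proof}

It remains to force every continuous function to satisfy the equations in (3). We can
do so by identifying points, or by coarsening the topology.

\begin{theorem}[Universality]\label{thm:infinite}
Let $Y$ be a Brouwer space, and let $\mu>|Y|$ be an uncountable strong limit cardinal of
cofinality $\omega$ that has a naming system.
\begin{enumerate}
\item There are a compactly generated Hausdorff space $X$ and a continuous surjection
  $X\to Y^X$ in that category.
\item There are a locally compact space $X'$ and a continuous surjection
  $X'\to Y^{X'}$, where the exponential is taken in the category of all spaces.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $q\colon L\to X$ be the quotient that identifies each $(\alpha,l)$ with
$m^l_\alpha$. The points of $X$ are those of $D$ together with the pairs $(\alpha,p)$
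for $p\in\beta\omega\setminus\omega$, which we call remote.

We check that $X$ is Hausdorff. Every continuous map $D\to\II$ extends to $L$ in the same
way as the maps in $\Fun$, and so induces a continuous map on $X$. These maps separate
the points of $D$. The characteristic function of a cell vanishes at all remote points,
because each sequence $(m^l_\alpha)_l$ visits a cell at most once. This separates points
of $D$ from remote points. For $S\subseteq\omega$, consider the characteristic function
of the union of the cells of $m^l_\alpha$ with $l\in S$. Its value at $(\alpha,p)$ is $1$
exactly if $S$ belongs to the ultrafilter $p$. It vanishes at every remote point
$(\gamma,p')$ with $\gamma\ne\alpha$, since by (N1) the codes $c^l_\alpha$ and
$c^l_\gamma$ differ for almost all $l$. So remote points are separated too.

By (F3), $X$ is compactly generated and $q\times q\colon L\times L\to X\times_kX$ is a
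quotient map. By Lemma~\ref{lem:E}(1) and (2), $E$ induces a continuous map
$X\times_kX\to Y$. Its transpose $X\to Y^X$ is continuous. It is surjective by
Lemma~\ref{lem:E}(3), applied to $f\circ q$ for $f\in C(X,Y)$.

(2) For $S\subseteq L$, put $S^+=S\cup\{(\alpha,l)\mid m^l_\alpha\in S\}$. Let $X'$ be the
set $L$, with those open sets $U$ of $L$ that satisfy $U=U^+$ as its open sets. They are
closed under unions and finite intersections. If $U$ is open in $L$, then $U^+$ is open in
$X'$, because the points $(\alpha,l)$ are isolated in $L$. If $N$ is compact in $L$, then
$N^+$ is compact in $X'$, because any open sets of $X'$ that cover $N$ also cover $N^+$.

Let $U$ be open in $X'$ and let $a\in U$. Choose a compact neighbourhood $N\subseteq U$ of
$a$ in $L$. Then $N^+\subseteq U$ is a compact neighbourhood of $a$ in $X'$. Hence $X'$ is
locally compact, and $Y^{X'}$ exists by (F4).

By Lemma~\ref{lem:E}(2), we have $E(U^+\times V^+)=E(U\times V)$ for all $U,V\subseteq L$.
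So the continuity of $E$ on $L\times L$ implies its continuity on $X'\times X'$. Now let
$f\in C(X',Y)$. Then $f$ is also continuous on $L$. Moreover, $f(\alpha,l)$ lies in every
open set that contains $f(m^l_\alpha)$, so these two values are equal. By
Lemma~\ref{lem:E}(3), $E$ is universal on $X'$, and its transpose is the required
surjection.
\end{proof}

Together with Lemma~\ref{lem:naming} and the results quoted before it, this gives the
following answer.

\begin{corollary}
If $0^\sharp$ does not exist, then (P2) and (P3) have positive answers for every Brouwer
space. For closed discs, it suffices that $2^\mu=\mu^+$ and $\ADS_\mu$ hold at one
uncountable strong limit cardinal $\mu$ of cofinality $\omega$.
\end{corollary}

In particular, both answers are positive in the constructible universe and in all of its
set-forcing extensions. If ZFC is consistent, it cannot prove a negative answer to either
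question.

\section{Connection with Reflexive Spaces}
\label{sec:reflexive}

Models of the untyped lambda calculus offer more than a surjection onto a function space.
Names can be chosen continuously, and they satisfy a recursion theorem. We now show that
neither feature is available for the interval, and that a space with a universal map to
the interval cannot be of a familiar kind. These arguments are elementary and may be
folklore. We include them to show in which directions our theorems cannot be improved.

\subsection{Continuous Naming}

By Lemma~\ref{lem:nosection}, a continuous map $X\to\II^X$ never has a continuous section,
since $t\mapsto\varphi_t\circ d$ is a path in the exponential. If $X^X$ and $\II$ were both
retracts of $X$, then $\II^X$ would be a retract of $X$, and we would have such a section.
So no solution can come from a reflexive space that has the interval as a retract.
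Metrisable spaces, compact Hausdorff spaces and CW complexes are excluded from (P1) by the
next result.

\begin{proposition}
If $X$ is paracompact Hausdorff, then there is no universal map $e\colon X\times X\to\II$.
\end{proposition}
\begin{proof}
Let $e$ be continuous. There is a locally finite cover of $X$ by nonempty open sets $U$ such
that any two values of $e$ on $U\times U$ differ by less than $1/2$. Choose $a_U\in U$ for
each member of the cover. The set $A$ of chosen points is closed and discrete. For $a\in A$,
put $f(a)=0$ if $e(a,a)\ge1/2$ and $f(a)=1$ otherwise. By Tietze's theorem, $f$ extends to
a continuous map $X\to\II$. If $f=e(x,-)$ and $x\in U$, then
\[
  1/2\le|f(a_U)-e(a_U,a_U)|=|e(x,a_U)-e(a_U,a_U)|<1/2,
\]
which is absurd.
\end{proof}

\subsection{The Recursion Theorem}

Garrabrant \cite{Ubiquitous} also asked for a continuous map $P\colon X\to\II^X$ that is
\emph{ubiquitous}, meaning that every continuous $G\colon X\to\II^X$ satisfies $G(x)=P(x)$
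for some $x$. This is the analogue of Kleene's recursion theorem. For compactly generated
spaces, it fails by an adaptation of Klee's argument \cite{Klee} that noncompact convex sets
in normed spaces lack the fixed point property.

\begin{proposition}
If $X$ is compactly generated Hausdorff, then no continuous map $P\colon X\to\II^X$ is
ubiquitous.
\end{proposition}
\begin{proof}
Suppose that $P$ is ubiquitous, and let $d(x)=P(x)(x)$. Taking $G$ constant shows that $P$
is surjective. If $d$ had finite image on every compact set, then $\varphi\circ d$ would be
continuous for every function $\varphi\colon\II\to\II$. By Lawvere's argument, every such
function would have a fixed point, which is false. So $d(K)$ is infinite for some compact
$K\subseteq X$.

Choose a strictly monotone sequence $(t_n)$ in $d(K)$ and continuous maps
$b_n\colon\II\to\II$ with pairwise disjoint supports and $b_n(t_n)=1$. Define a continuous
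map $w\colon[0,\infty)\to\II^X$ by
\[
  w(n+s)=\bigl((1-s)\,b_n+s\,b_{n+1}\bigr)\circ d\qquad(n<\omega,\ 0\le s\le1).
\]
The map $s\mapsto w(s)|_K$ into the Banach space $C(K,\mathbb R)$ is continuous and
injective. Two of its values are at least $1/2$ apart whenever the integer parts of the
arguments differ by at least $2$. It is therefore a closed embedding. By Tietze's theorem,
there is a continuous $\rho\colon C(K,\mathbb R)\to[0,\infty)$ with $\rho(w(s)|_K)=s+1$.

Put $G(x)=w(\rho(P(x)|_K))$. If $G(x)=P(x)$, then $s=\rho(P(x)|_K)$ satisfies
$s=\rho(w(s)|_K)=s+1$, a contradiction.
\end{proof}

\section{Conclusion}

We have shown in ZFC that the hypothesis of Lawvere's theorem can be met by a Tychonoff
space for every disc, and more generally for every compact Hausdorff space whose finite
powers have the fixed point property. The separation of boxed codes from the environments
for their contexts, reminiscent of the semantics of contextual types, confines self-reference
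to one fixed point equation for each context. With infinite contexts, the same separation
yields compactly generated and exponentiable solutions, provided that a naming system
exists.

The main question left open is whether (P2) and (P3) can be answered in ZFC alone. By our
results, a negative answer would imply that $0^\sharp$ exists. The exponentiable space of
Theorem~\ref{thm:infinite} is not Hausdorff, and it would also be interesting to find a
locally compact Hausdorff solution.

\end{document}
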